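# The sixty rank 3 Cartan matrices of Gritsenko and Nikulin: a proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritsenko and Nikulin found by computer the 60 hyperbolic generalized Cartan matrices of rank 3 and elliptic type that have a lattice Weyl vector and are twisted to symmetric matrices. They assumed that the twisting coefficients are at most 12. Allcock removed this assumption by a larger computation. We prove the classification by hand, with no bound on the coefficients. The proof uses inner products in dimension three, the square class of a Gram determinant, and the sum of the angles around the Weyl vector.

## 0. Introduction

The real simple roots of a Lorentzian Kac–Moody algebra of rank 3 and elliptic type bound a hyperbolic polygon of finite area and admit a Weyl vector. The main classification theorem of Gritsenko and Nikulin [GN1, Theorem 1.2.1] lists the 60 such root systems that arise from a symmetric Cartan matrix by multiplying the simple roots by integers $\lambda_i\le12$. Automorphic corrections for many of them are constructed in [GN2].

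The proof in [GN1] starts from Nikulin's theorem on narrow parts of polygons [N] and extends chains of roots by computer. The authors conjectured that the bound 12 is unnecessary, and Papadopoulos [P] proposed an algorithm for this question. Allcock [A2] proved the conjecture by classifying all 994 simple root systems of rank 3 with a chamber of finite area and a timelike Weyl vector. His computation starts from 317,906 matrices, supplied by the refinement of Nikulin's method in [A1]. We know of no earlier proof that avoids a machine search.

Here we obtain the list of 60, without the bound, using neither a computer nor the theory of narrow parts. Sect. 1 contains the statement and three elementary lemmas, and Sect. 2 contains the proof.

The main observation is that the Gram determinants of triples of consecutive sides all lie in one square class. A single cusp fixes this class, and then every side must end in a cusp unless the polygon is a triangle. The boundary therefore splits into blocks of one or two sides. There are few blocks, and the distance from a side to the Weyl vector almost determines its block. Compact polygons are treated by starting at the side farthest from the Weyl vector. Some case analysis remains, and all of it is written out.

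The setting and the list are due to Gritsenko and Nikulin. So is the idea of using the Weyl vector to find the next side, which we use at one point in Sect. 2.2. Allcock's algorithm rejects an extension when a certain quadratic equation has irrational roots, a test closely related to our square class condition. Lemma 1.3.1 is the plane case of a theorem of Andreev [An], and Lemma 1.3.3 is classical [Ni]. We prove both. We do not reprove Allcock's larger classification.

## 1. Generalized Cartan matrices of rank 3 and weighted polygons

### 1.1. Geometric realizations

Fix a real quadratic space of signature $(2,1)$ and a future half of its light cone. The rays inside this half form the hyperbolic plane.

**Definition 1.1.1.** A *weighted polygon* is a convex polygon $\mathcal M$ of finite area, with outward normals $\delta_1,\dots,\delta_n$ of square $2$ in cyclic order, together with positive rational *weights* $\lambda_i$, such that:

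- (P1) $g_{ij}=-(\delta_i,\delta_j)$ is a non-negative integer for $i\ne j$;
- (P2) $g_{ij}\lambda_j/\lambda_i\in\mathbb Z$ for all $i,j$;
- (P3) some vector $\rho$ satisfies $(\rho,\delta_i)=-\lambda_i$ for all $i$.

Polygons are taken up to isometry, and weights up to a common factor.

These are the geometric realizations considered in [GN1, Sect. 1.2]. Scaled to coprime integers, the weights are the twisting coefficients. The simple roots are $\lambda_i\delta_i$, and the Cartan matrix is $A=(-g_{ij}\lambda_j/\lambda_i)$. Finite area means elliptic type, and $\rho$ is the lattice Weyl vector. By (P1) and (P3), the $\delta_i$ span a three-dimensional rational space containing $\rho$.

For a positive fraction in lowest terms put $\operatorname{ht}(p/q)=pq$. Then (P2) says that
$$\operatorname{ht}(\lambda_i/\lambda_j)\ \text{ divides }\ g_{ij}. \tag{1.1.1}$$
Adjacent sides have $g_{ij}=0$, $1$ or $2$, corresponding to the angle $\pi/2$, the angle $\pi/3$, or a cusp. We denote these vertices by ⊥, ∧ and ∥. The ratio of the two weights is $1$ at ∧, and is $\frac12$, $1$ or $2$ at ∥. The *word* of $\mathcal M$ lists weights and vertices in cyclic order, the last symbol joining the last side to the first. Words are taken up to rotation, reversal and scaling.

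The cone defined by $(\,\cdot\,,\delta_i)\le0$ is spanned by the vertices of $\mathcal M$, and $\rho$ lies in its interior. Hence
$$N=-2(\rho,\rho)>0.$$
Write $\delta_i=(2\lambda_i/N)\rho+\sqrt{2/N}\,v_i$ with $v_i$ in the Euclidean plane $\rho^\perp$. Then
$$v_i\cdot v_j=\lambda_i\lambda_j-\tfrac12Ng_{ij},\qquad |v_i|^2=N+\lambda_i^2. \tag{1.1.2}$$
In the Klein disc centred at $\rho$, the polygon is $\{\xi:\xi\cdot v_i\le\lambda_i\}$. So the angles $\theta_i\in(0,\pi)$ between $v_i$ and $v_{i+1}$ satisfy
$$\theta_1+\dots+\theta_n=2\pi. \tag{1.1.3}$$
By (1.1.2), the word and $N$ determine the $\theta_i$, and hence all the $g_{ij}$.

### 1.2. The classification

**Theorem 1.2.1.** *There are exactly 60 hyperbolic generalized Cartan matrices of rank 3 and elliptic type that have a lattice Weyl vector and are twisted to symmetric matrices. Their weighted polygons are those of Table 1.*

**Table 1.**

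*(a) Sixteen triangles.* Here $j,k\in\{1,2,4\}$ and $j\le k$:

1∧1∧1∥,  2∧2∥k⊥,  2∧2∥k∥,  2∥2∥k∥,  j⊥k∥2∥.

*(b) Seven compact polygons.* The numbers $g_{i,i+2}$, $i=1,2,\dots$, repeat periodically.

| word | $N$ | $g_{i,i+2}$ |
|---|---|---|
| (1∧)⁴ | 2 | 4 |
| (1∧)⁶ | 1/2 | 7 |
| (1⊥)⁶ | 1 | 4 |
| (1⊥2⊥2⊥)⁴ | 1/3 | 4, 4, 14 |
| (1⊥3⊥4⊥3⊥)² | 2 | 4, 4, 4, 14 |
| (1∧1⊥)² | 4 | 3 |
| 3∧3⊥1∧1⊥ | 14 | 3 |

*(c) Eighteen non-compact polygons.* The numbers $\ell$, also periodic, are defined in Sect. 2.3.

| word | $N$ | $g_{i,i+2}$ | $\ell$ |
|---|---|---|---|
| k∥2k⊥1∥2⊥ ($k=1,3$) | $4k$ | 3, 6 | 0, 0 |
| k∥k⊥1∥1⊥ ($k=1,2,4$) | $2k$ | 4 | 0, 0 |
| k∥k⊥1∥2∥ ($k=1,2,4$) | $2k$ | 4, 6 | $k$, 0, 2 |
| 2∥1⊥1∥2⊥ | 17/4 | 4 | −1/2, 1/2 |
| (1∧1∥)² | 4/3 | 5 | 0 |
| (1∥2∥)² | 2 | 4, 10 | 1, 2 |
| 1∥1∥2∥2∥ | 2 | 6 | 1, 1, 2, 2 |
| 1⊥1∥1∥1⊥1∥ | 7/9 | 6, 7, 6, 6, 6 | 1/3, 1, 1/3 |
| 1⊥2∥1∥2⊥1∥ | 5/4 | 4, 14, 4, 8, 8 | 1/2, 1, 1/2 |
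| 3⊥2∥1∥2⊥3∥ | 3 | 6, 7, 6, 6, 6 | 1, 1, 1 |
| (1∥2∥2∥)² | 4/5 | 8, 8, 18 | 1, 2, 2 |
| (1∥2∥1∥)² | 1/2 | 6, 14, 14 | 1, 2, 1 |
| (1⊥2∥2⊥1∥)² | 4/9 | 6, 6, 12, 12 | 2/3 |

*(d) Two non-compact families.*

- The 6 products of four factors, each 1∥ or 2⊥2∥, with $N=1$.
- The 13 products of six factors, each 1∥ or 2∧2∥, with $N=1/3$.

**Remark 1.2.2.** This is the list in [GN1, Table 1]. With coprime integer weights, a word gives the first two rows of the matrix $G(A)$ printed there, and the invariant $r$ used there equals $-N/2$.

### 1.3. Three elementary lemmas

**Lemma 1.3.1.** *Non-adjacent sides have $g_{ij}\ge3$.*

*Proof.* If $g_{ij}=2$, put $w=\delta_i+\delta_j$. If $g_{ij}\le1$, put
$$w=(4-g_{ij}^2)\rho+(2\lambda_i+g_{ij}\lambda_j)\delta_i+(2\lambda_j+g_{ij}\lambda_i)\delta_j.$$
In both cases $(w,\rho)<0$ and $(w,\delta_k)\le0$ for all $k$, with equality for $k=i,j$. So $w$ is a common vertex of the two sides. ∎

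The following notation is used throughout. Consecutive sides $\delta_0,\delta_1,\delta_2,\delta_3$, read in either direction, have weights $\kappa,\lambda,\mu,\nu$, and
$$a=g_{01},\quad c=g_{12},\quad a'=g_{23},\quad b=g_{02},\quad b'=g_{13},\quad g=g_{03}.$$
If $n\ge4$, then $b,b'\ge3$ and $g\ge0$, and $g\le2$ forces $n=4$. To the side $\delta_1$ we attach the number $D>0$ given by
$$D^2=a^2+b^2+c^2+abc-4.$$
The corresponding number for $\delta_2$ is $D'$.

**Lemma 1.3.2.** *The integers $D^2$ of all sides agree up to rational square factors.*

*Proof.* The vectors $\delta_0,\delta_1,\delta_2$ form a basis of the rational span of all the $\delta_i$, and their Gram determinant is $-2D^2$. ∎

**Lemma 1.3.3.** *If $2\cos\theta$ is rational but not an integer, then $\theta/\pi$ is irrational. In that case, for any $\theta'$, at most one pair of integers $(i,j)$ satisfies $i\theta+j\theta'=2\pi$.*

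*Proof.* If $\theta/\pi$ is rational, then $2\cos\theta$ is a sum of two roots of unity, hence an algebraic integer. Two different pairs $(i,j)$ would be linearly independent, and solving for $\theta$ would make $\theta/\pi$ rational. ∎

## 2. Proof of Theorem 1.2.1

In Sects. 2.1–2.4 we show that every weighted polygon is in Table 1. In Sect. 2.5 we show that every entry occurs.

### 2.1. Triangles

The angle sum must be less than $\pi$, so the vertices are ∧∧∥, ∧∥⊥, ∧∥∥, ∥∥∥ or ⊥∥∥. All five triangles exist. The three normals form a basis, so (P3) is automatic. The rules for adjacent weights then give exactly Table 1(a).

From now on $n\ge4$.

### 2.2. Compact case

If all angles are $\pi/3$, all weights may be taken to be $1$. Then $\cos(2\pi/n)=(1-N/2)/(N+1)$ is rational, so $n=4$ or $6$. This gives (1∧)⁴ and (1∧)⁶.

Otherwise some side of maximal weight has a right angle, because the weight does not change at ∧.

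At any right angle ($c=0$), let $w$ be the future vector of square $-2$ orthogonal to $\delta_1,\delta_2$, and put $h=\sqrt{N+\lambda^2+\mu^2}$. Since $w$ has negative products with $\delta_0,\delta_3,\rho$, we have
$$2\delta_0=Dw-a\delta_1-b\delta_2,\quad 2\delta_3=D'w-b'\delta_1-a'\delta_2,\quad 2\rho=hw-\lambda\delta_1-\mu\delta_2.$$
Taking inner products gives
$$hD=2\kappa+a\lambda+b\mu,\qquad hD'=2\nu+a'\mu+b'\lambda,\qquad 2g=DD'-ab'-a'b. \tag{2.2.1}$$

**Case 1: some side $\delta_1$ of maximal weight has two right angles.** Choose the direction so that $\kappa\le\mu$. From $h\sqrt{b^2-4}\le(b+2)\mu$ and $h^2>\lambda^2+\mu^2$ we get
$$(b-2)\lambda^2<4\mu^2.$$
So $b\in\{3,4,5\}$, and the square-free part of $D^2$ is $d=5$, $3$ or $21$.

By Lemma 1.3.2, a side with angles $\pi/2$ and $\pi/3$ would give an integer solution of $z^2-3=dy^2$. This is impossible modulo $5$, $9$ and $7$ respectively. Hence all angles are right.

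Since $\nu\le\lambda$, the same estimate gives $(b'-2)\mu^2<4\lambda^2$. Therefore
$$(b-2)(b'-2)<16,\qquad (b^2-4)(b'^2-4)=4g^2.$$
If $b$ is odd, then $b'$ is even and at most $16$. But none of the resulting values $3,8,15,24,35,48,63$ of $(b'^2-4)/4$ is $5$ or $21$ times a square. So $b=4$ and $b'\le9$, which forces $b'=4$ and $g=6$.

Now (2.2.1) gives $\kappa+2\mu=\nu+2\lambda$, that is,
$$\frac{\kappa}{\nu}=\frac{1+2\lambda/\nu}{1+2\mu/\kappa}.$$
By (1.1.1), $\lambda/\nu$ and $\mu/\kappa$ lie in $\{1,2,4\}$, and $\operatorname{ht}(\kappa/\nu)$ divides $6$. As $\lambda$ is maximal, $(\kappa,\lambda,\mu,\nu)$ is proportional to one of
$$(1,1,1,1),\quad(1,2,2,1),\quad(3,4,3,1),\quad(1,4,4,1).$$
The values of $N=(\kappa+2\mu)^2/3-\lambda^2-\mu^2$ are $1,\frac13,2,-5$, so the last is excluded.

Each of the other three determines the polygon. For every side, $b'^2-4$ is three times a square, so $b'\in\{4,14,52,\dots\}$. By (2.2.1), any two consecutive weights $\lambda,\mu$ are followed by one of
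$$H-2\lambda,\quad 4H-7\lambda,\quad 15H-26\lambda,\ \dots,\qquad H=\sqrt3\,h.$$
This sequence increases, since $h>\lambda$. In each case exactly one term, shown in bold, is positive and does not exceed the maximal weight.

| $N$ | $(\lambda,\mu)$: candidates for the next weight |
|---|---|
| 1 | (1,1): **1**, 5 |
| 1/3 | (2,1): 0, **2**, 8; (1,2): **2**, 9; (2,2): **1**, 6 |
| 2 | (3,1): 0, **3**, 12; (1,3): **4**, 17; (3,4): **3**, 15; (4,3): **1**, 8 |

So the word is a power of 1⊥, of 1⊥2⊥2⊥, or of 1⊥3⊥4⊥3⊥. Equation (1.1.3) fixes the exponent as $6$, $4$ or $2$ (see Sect. 2.5).

**Case 2: no side of maximal weight has two right angles.** Take any side $\delta_1$ of maximal weight with $c=0$. Then $a=1$, $\kappa=\lambda$ and $D^2=b^2-3$.

By (P2), $t=b\mu/\lambda$ is an integer dividing $b^2$, and $t\le b$. We have $hD=(3+t)\lambda$, so $h^2>\lambda^2+\mu^2$ implies $b^2<15+6t$. This leaves
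$$(b,t)=(3,1),(3,3),(4,1),(4,2),(4,4),(5,5),(6,4),(6,6),(7,7). \tag{2.2.2}$$
In each case $D^2$ is square-free. So $D'=yD$ with $y$ a positive integer, and
$$b'^2=y^2D^2+4-a'.$$
By (2.2.1), the integer $j=y(3+t)-b'$ equals $(2\nu+a'\mu)/\lambda$. Hence $1\le j\le2+a'$. Reducing the last display modulo $y$ shows that $y$ divides $j^2+a'-4$.

- If $a'=0$ and $j=1$, then $y$ divides $3$. But $\nu=\lambda/2$ makes $b'$ even, and then $y$ is even, a contradiction.
- If $a'=0$ and $j=2$, then $y=4(3+t)/\bigl((3+t)^2-b^2+3\bigr)$. This is not an integer for any pair in (2.2.2).
- If $a'=1$, then $y$ divides $6$. Since $3$ is not a square modulo $4$ or $9$, we get $y=1$.

Thus $a'=1$, $b'=b$ and $2g=(b-3)(b+1)$, so $b$ is odd. If $b=3$, then $g=0$ and $n=4$, giving (1∧1⊥)² and 3∧3⊥1∧1⊥.

Otherwise $b=t\in\{5,7\}$, so $\mu=\lambda$. This applies at every right angle of a side of maximal weight, so all weights are equal, say to $1$. Then $N=h^2-2$ is $10/11$ or $4/23$.

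For a side with two angles $\pi/3$, (1.1.2) and the double angle formula give $g_{i-1,i+1}=1+9/(N+1)$, which is not an integer. So the two kinds of angle alternate. Then
$$\cos\frac{4\pi}n=\frac{1-bN/2}{N+1}\in\Bigl\{-\frac23,\ \frac13\Bigr\},$$
contrary to Lemma 1.3.3.

### 2.3. Non-compact case: the blocks

Assume now that $\mathcal M$ has a cusp.

**Lemma 2.3.1.** *Every side ends in a cusp.*

*Proof.* A side with $a=2$ has $D^2=(b+c)^2$. By Lemma 1.3.2, every $D^2$ is therefore a perfect square. A side without a cusp has $D^2=b^2-4$, $b^2-3$ or $b^2+b-2$. For $b\ge3$ each of these lies strictly between consecutive squares. ∎

So the cusps cut the boundary into *blocks*. A block is either a *single* side or a *pair* λ⊥μ or λ∧μ.

**Lemma 2.3.2.** *If $a=2$ and $u=(\kappa+\lambda)/(b+c)$, then*
$$N=4u(u+\mu)-(\lambda-cu)^2. \tag{2.3.1}$$
*If also $a'=2$ and $u'=(\mu+\nu)/(b'+c)$, then*
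$$\lambda-(c+2)u=\mu-(c+2)u', \tag{2.3.2}$$
$$(b-2)(b'-2)=(c+2)(g+2). \tag{2.3.3}$$

*Proof.* The future isotropic vector $f=(\delta_0+\delta_1)/(b+c)$ has products $0,-1,-u$ with $\delta_1,\delta_2,\rho$. Comparing products with the basis $f,\delta_1,\delta_2$ shows that
$$\rho=(\mu+2u-cY)f+Y\delta_1+u\delta_2,\qquad Y=(cu-\lambda)/2.$$
Pairing with $\rho$ gives (2.3.1).

Put $f'=(\delta_2+\delta_3)/(b'+c)$. It is the only future isotropic vector having products $-1,0$ with $\delta_1,\delta_2$, because only one end of the line $\delta_2^\perp$ lies strictly on the inner side of $\delta_1^\perp$. The reflection in $\delta_1-\delta_2$ exchanges $\delta_1$ and $\delta_2$, so it takes $f$ to $f'$. This means that
$$\delta:=\delta_1-(c+2)f=\delta_2-(c+2)f'.$$
Pairing with $\rho$ gives (2.3.2), and pairing with $\delta_0$ gives (2.3.3). ∎

For a pair, let $\ell$ be the common value in (2.3.2). For a single, let $\ell$ be its weight. Put
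$$\varphi(\ell)=\arg\bigl(\ell+\sqrt{-N}\bigr)\in(0,\pi),\qquad\text{so that}\quad\cos2\varphi(\ell)=\frac{\ell^2-N}{\ell^2+N}.$$

**Lemma 2.3.3.** *The sum of $\varphi(\ell)$ over all blocks is $\pi$.*

*Proof.* By (1.1.2), a vector of square $2$ whose product with $\rho$ is $-\ell$ is positive on an arc of the Klein circle of length $2\varphi(\ell)$. For a single, apply this to its normal. For a pair, apply it to $\delta$, whose arc has ends $f,f'$ and is the union of the arcs of $\delta_1$ and $\delta_2$. The arcs of the blocks tile the circle. ∎

Call $x=N/\lambda^2$ the *level* of a side of weight $\lambda$. It does not change when the weights are scaled.

**Lemma 2.3.4.** *If a single has level $x$, the numerator of $1+x$ divides $144$. For the levels in Table 2, the ratios $p,q$ of its neighbours' weights to its own are restricted to the non-empty entries.*

**Table 2.** Values of $b$ for a single.

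| $x$ | ½, ½ | ½, 1 | 1, 1 | ½, 2 | 1, 2 | 2, 2 |
|---|---|---|---|---|---|---|
| 8 | – | – | – | – | – | – |
| 3 | – | – | – | – | 4 | 7 |
| 5/4 | – | – | – | – | – | 14 |
| 4/5 | 3 | – | – | 8 | – | 18 |
| 7/9 | – | – | 7 | – | – | – |
| 1/2 | 4 | 6 | – | – | 14 | 22 |
| 1/3 | – | – | 10 | – | 16 | 25 |

*Proof.* For $c=2$, equation (2.3.1) reads
$$(b+2)(1+x)=4(1+p)(1+q). \tag{2.3.4}$$
In the six columns the right side is $9,12,16,18,24,36$. An entry is kept when $b$ is an integer, at least $3$, and divisible by $\operatorname{ht}(p/q)$. ∎

**Lemma 2.3.5.** *Either $\mathcal M$ is one of the eight quadrilaterals in the first three lines of Table 1(c), or every pair appears in Table 3, up to reversal and scaling.*

**Table 3.** Pairs and the possible weights of their neighbours. The stars are explained in Sect. 2.4.

| row | pair | $N$ | $\ell$ | levels | $\kappa,\nu$ |
|---|---|---|---|---|---|
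| 1 | 1⊥1 | 17/4 | −1/2 | $N$ | 2 |
| 2 | 1⊥1 | 2 | 0 | $N$ | 2 |
| 3 | 1⊥1 | 17/16 | 1/4 | $N$ | ½, 2\* |
| 4 | 1⊥1 | 7/9 | 1/3 | $N$ | 1 |
| 5 | 1⊥1 | 14/25 | 2/5 | $N$ | 2\* |
| 6 | 1⊥1 | 1/4 | 1/2 | $N$ | ½, 1, 2\* |
| 7 | 1⊥1 | 2/49 | 4/7 | $N$ | 2\* |
| 8 | 1∧1 | 4/3 | 0 | $N$ | 1, 2 |
| 9 | 1∧1 | 13/27 | 1/3 | $N$ | 1 |
| 10 | 1∧1 | 8/25 | 2/5 | $N$ | 1, 2\* |
| 11 | 1∧1 | 1/12 | 1/2 | $N$ | ½, 1 |
| 12 | 3⊥1 | 6 | 0 | 2/3, 6 | κ = 6\*; ν = 2 |
| 13 | 2⊥1 | 4/9 | 2/3 | 1/9, 4/9 | κ = 2; ν = 1, 2 |
| 14 | 2⊥1 | 5/4 | 1/2 | 5/16, 5/4 | κ = 1, 4\*; ν = 1, 2 |
| 15 | 3⊥2 | 3 | 1 | 1/3, 3/4 | κ = 3, 6; ν = 1, 4\* |

*Proof.* For $c=0$ put $s=2+2\kappa/\lambda$ and $s'=2+2\nu/\mu$. Then $s,s'\in\{3,4,6\}$ and
$$\ell=\lambda(1-s/b)=\mu(1-s'/b'),\qquad (b-2)(b'-2)=2g+4. \tag{2.3.5}$$

**Step 1: $c=0$ and $\ell=0$.** Here $b=s$, $b'=s'$ and $N=2\lambda\mu$. Up to reversal, $g\ge0$ leaves four cases, and (1.1.1) restricts the free ratio $k$.

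| $b,b',g$ | $\kappa,\lambda,\mu,\nu$ | $k$ |
|---|---|---|
| 3, 6, 0 | $k,2k,1,2$ | $1,\ 3^{\pm1}$ |
| 4, 4, 0 | $k,k,1,1$ | $1,\ 2^{\pm1},\ 4^{\pm1}$ |
| 4, 6, 2 | $k,k,1,2$ | $1,\ 2,\ 4$ |
| 6, 6, 6 | $2k,k,1,2$ | $1,\ 3^{\pm1}$ |

In the first three cases $g\le2$, and we obtain the eight quadrilaterals. The last case gives rows 2 and 12.

**Step 2: the remaining pairs with $\lambda=\mu=1$.** By (2.3.2), $u=u'$. Write $u=1/m$. Then $b+c=(1+\kappa)m$, and $b$ is even if $\kappa\ne1$. The same holds for $b'$ and $\nu$.

Let $c=0$. Then $N=(1+2/m)^2-2>0$ gives $m<5$. If $\kappa=\nu=1$, then $b=b'=2m$ is even by (2.3.3), so $m\in\mathbb Z$. Otherwise $m\in\frac23\mathbb Z$. Since $b\ge3$, and $m=2$ belongs to Step 1, we get
$$m=\tfrac43,\ \tfrac83,\ 3,\ \tfrac{10}3,\ 4,\ \tfrac{14}3.$$

Let $c=1$. Then $N=3(1+1/m)^2-4>0$ gives $m<7$. By (2.3.3) we may assume that $3$ divides $b+1$. For $\kappa=1,\frac12,2$ this gives $m\in\{3,\frac92,6\}$, $m=6$ and $m\in\{3,5\}$ respectively.

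These values of $m$ are rows 1 and 3–11. The neighbours listed are those for which $(1+\kappa)m-c$ is an integer at least $3$, even if $\kappa\ne1$.

**Step 3: $\lambda>\mu$ and $\ell\ne0$.** Here $c=0$. If $\ell<0$, then $b<s$ and $b'<s'$. So (2.3.5) forces $s=s'=6$, with $b=b'=4$ or $\{b,b'\}=\{4,5\}$. The first option gives $\lambda=\mu$. The second gives $g=1$, hence $\kappa=\nu$ and again $\lambda=\mu$. So $\ell>0$ and $b>s$.

Put $p=\kappa/\lambda$ and $z=\kappa/\mu$. The inequalities $\lambda>\mu$ and $N>0$ become
$$p<z<\frac{2psb}{b^2-s^2}.$$
In particular $b<(1+\sqrt2)s$. Since $\operatorname{ht}(z)$ divides $b$, there are seven solutions.

| $p$ | $b$ | upper bounds for $z$ | solutions $(b,z)$ |
|---|---|---|---|
| ½ | 4, …, 7 | $\frac{12}7,\frac{15}{16},\frac23,\frac{21}{40}$ | $(4,1)$ |
| 1 | 5, …, 9 | $\frac{40}9,\frac{12}5,\frac{56}{33},\frac43,\frac{72}{65}$ | $(6,\frac32),(6,2)$ |
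| 2 | 7, …, 14 | $\frac{168}{13},\frac{48}7,\frac{24}5,\frac{15}4,\frac{264}{85},\frac83,\frac{312}{133},\frac{21}{10}$ | $(7,7),(8,4),(9,3),(10,\frac52)$ |

By (2.3.5), $b'=3s'$ for $(6,2)$, and $b'=2s'$ for the other six. The condition that $\operatorname{ht}(\lambda/\nu)$ divides $b'$ excludes $(7,7)$ and $(10,\frac52)$. It also excludes $\nu=\mu/2$ when $\lambda/\mu=2$, and $\nu=\mu$ when $\lambda/\mu=\frac32$. What remains is rows 13–15. ∎

### 2.4. Non-compact case: joining the blocks

Assume that $\mathcal M$ is not one of the eight quadrilaterals. Then the level of every side either appears in Table 3 or passes the divisibility test of Lemma 2.3.4.

The starred neighbours in Table 3 would have levels
$$\tfrac{17}{64},\ \tfrac7{50},\ \tfrac1{16},\ \tfrac1{98},\ \tfrac2{25},\ \tfrac16,\ \tfrac5{64},\ \tfrac3{16}.$$
These do neither, so starred neighbours do not occur. This removes rows 5, 7 and 12.

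The levels in Table 3 are distinct, and only $2,\frac79,\frac54,\frac13$ among them pass the test for singles. Apart from these four, the level of a side determines its block. We now suppose that $\mathcal M$ contains a pair from a given row, follow the boundary, and apply Lemma 2.3.3.

**Rows 1 and 3.** Each can be followed only by the other. On the scale $N=17/4$ they have $\ell=\mp\frac12$, so their angles $\varphi$ already sum to $\pi$. The word is 2∥1⊥1∥2⊥.

**Row 2.** Both neighbours are singles of weight $2$, and they are not adjacent because $g=6$. By Table 2 the next side has weight $1$ or $2$, so its block has $\ell\le2$. But $\varphi(0)+3\varphi(2)>\pi$, so this row does not occur.

**Row 4.** By Tables 2 and 3, every block is a pair of this row or a single of weight $1$. We have $\varphi(1)+2\varphi(\frac13)=\pi$ and $\cos2\varphi(1)=\frac18$. By Lemma 1.3.3 there are exactly one single and two pairs. The word is 1⊥1∥1∥1⊥1∥.

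**Row 8.** A neighbour of weight $2$ would have level $\frac13$ and would meet a side of half its weight at a cusp. Neither Table 2 nor row 15 allows this. So all blocks belong to row 8, and the word is (1∧1∥)².

**Rows 9 and 10.** All blocks belong to the same row, so $\varphi/\pi$ is rational. But $\cos2\varphi=-\frac58$ or $-\frac13$, so these rows do not occur.

**Row 13.** All blocks belong to this row, and $\varphi=\pi/4$. At a cusp, weight $2$ meets only weight $2$. The word is (1⊥2∥2⊥1∥)².

**Row 14.** Every block is a pair of this row or a single of weight $1$ with both neighbours of weight $2$. We have $\varphi(1)+2\varphi(\frac12)=\pi$ and $\cos2\varphi(1)=-\frac19$. By Lemma 1.3.3 the word is 1⊥2∥1∥2⊥1∥.

**Row 15.** The pair 3⊥2 is followed by a single of weight $1$. By Table 2, the next block is another such single or the pair 2⊥3. Each of these blocks has $\varphi=\pi/3$, so the third block closes the polygon. It must end in weight $3$ or $6$. The word is 3⊥2∥1∥2⊥3∥.

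**Rows 6 and 11.** We may now assume that row 15 is absent. Double the weights, so that the pair is 2⊥2 with $N=1$, or 2∧2 with $N=\frac13$. It is followed by a pair of the same kind or by a single of weight $1$.

Such a single has no neighbour of weight $\frac12$. For $N=1$ that neighbour would have the impossible level $4$, and for $N=\frac13$ it is excluded by Table 2. Hence every block is one of these two, and has $\ell=1$. So $\varphi=\pi/4$ or $\pi/6$ respectively, and the word is in Table 1(d).

**No pairs.** If all weights are equal, then $\cos(2\pi/n)$ is rational. The word is then (1∥)⁴ or (1∥)⁶, both in Table 1(d).

Otherwise scale the maximal weight to $2$, and take a side of weight $2$ with a neighbour of weight $1$. Apply (2.3.4) to it.

- If its other neighbour has weight $1$, then $b+2=36/(N+4)$, so $N\in\{\frac{16}5,2,\frac87,\frac12\}$.
- If its other neighbour has weight $2$, then $b+2=48/(N+4)$ with $b$ even, so $N\in\{4,2,\frac45\}$.

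The side of weight $1$ has level $N$, so Lemma 2.3.4 leaves $N=2,\frac45,\frac12$.

Let $N=2$. Weight $\frac12$ would have level $8$, so all weights are $1$ or $2$. Since $2\varphi(1)+2\varphi(2)=\pi$ and $\cos2\varphi(1)=-\frac13$, each occurs twice. The words are (1∥2∥)² and 1∥1∥2∥2∥.

Let $N=\frac45$. Weight $\frac12$ would have the impossible level $\frac{16}5$. By Table 2, a side of weight $1$ has two neighbours of weight $2$. By the two lists above, 1∥2 is followed by $2$. As $\varphi(1)+2\varphi(2)=\pi/2$, the word is (1∥2∥2∥)².

Let $N=\frac12$. Then 1∥2 is followed by $1$. By Table 2, 2∥1 is followed by $1$ or $2$, and 2∥1∥1 by $2$ or $\frac12$. The chain 2∥1∥1∥½ has $b=14$ and $b'=6$, so $g=10$ by (2.3.3), contrary to (1.1.1). Hence the word is a product of factors 2∥1∥1∥ and 2∥1∥. Their angle sums are $\pi/2$ and $\pi/2-\varphi(1)$, and $\cos2\varphi(1)=\frac13$. By Lemma 1.3.3 the word is (1∥2∥1∥)².

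Thus every weighted polygon is in Table 1.

### 2.5. Existence

Triangles were settled in Sect. 2.1. For any other entry, lay out vectors $v_i$ counterclockwise, with lengths and consecutive products given by (1.1.2). We check that the chain closes, that it defines a polygon, and that the integrality conditions hold.

**Step 1: the chain closes.** We must verify (1.1.3). For the three regular polygons in Table 1(b), $\cos\theta_i$ is $0,\frac12,\frac12$. For the other four, the vectors are as follows.

| word | vectors $v_i$ |
|---|---|
| (1⊥2⊥2⊥)⁴ | $(2,0),(3,2),(2,3)$ and their quarter-turns, divided by $\sqrt3$ |
| (1⊥3⊥4⊥3⊥)² | $(\pm\sqrt3,0),\ (\pm\sqrt3,\pm2\sqrt2),\ (0,\pm3\sqrt2)$ |
| (1∧1⊥)² | $(\pm\sqrt2,\pm\sqrt3)$ |
| 3∧3⊥1∧1⊥ | $(5,\pm\sqrt{21}),\ (-3,\pm\sqrt{21})$, divided by $\sqrt2$ |

For Table 1(c), the computation of the arc of a block in Sect. 2.3 involves only that block and its two cusps. It therefore applies before the chain is known to close, and gives $\sum\theta_i=2\sum\varphi(\ell)$. The unique positive root $u$ of (2.3.1) yields the listed values of $\ell$. In each line, $\sum\arg(\ell+\sqrt{-N})=\pi$.

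For the first family in Table 1(d), represent the $k$-th factor by $(1,1)$ or by $(2,1),(1,2)$, turned through $k\pi/2$. For the second, let $\zeta=e^{\pi\sqrt{-1}/3}$ and $v_i=z_i/\sqrt3$. Represent the $k$-th factor by $z=2\zeta^k$ or by $z=\zeta^k(3+\bar\zeta),\ \zeta^k(3+\zeta)$. These vectors have the required lengths and consecutive products, and go once around the origin.

**Step 2: the chain defines a polygon.** Define $\rho$ and $\delta_i$ from the $v_i$ as in Sect. 1.1. For consecutive indices, the vector $w$ in the proof of Lemma 1.3.1 is a future vector of non-positive square. Its component in $\rho^\perp$ is a positive combination of $v_i$ and $v_{i+1}$. So consecutive lines $\xi\cdot v_i=\lambda_i$ meet in the closed disc, in a direction strictly between their normals. By (1.1.3) they bound a convex polygon of finite area with the prescribed word.

No angle is obtuse. Hence the orthogonal projection of an inner point $X$ of side $j$ to the line of side $i$ lies in the polygon. This projection is $X+t\delta_i$ with $t>0$, and pairing it with $\delta_j$ gives $g_{ij}\ge0$.

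**Step 3: integrality.** In the first family, $g_{ij}=2(\lambda_i\lambda_j-v_i\cdot v_j)$ is even. In the second, $g_{ij}=6\lambda_i\lambda_j-2\operatorname{Re}(z_i\bar z_j)$ is an integer, and is even if one weight is $1$. So (1.1.1) holds in both families.

In Tables 1(b) and 1(c), the listed values of $g_{i,i+2}$ follow from (1.1.2) or (2.3.1), and they satisfy (1.1.1). This settles $n\le5$.

Every entry there with $n\ge6$ is an even power of a word and has $4/N\in\mathbb Z$. Thus $v_{j+n/2}=-v_j$, and
$$g_{ij}+g_{i,j+n/2}=(4/N)\lambda_i\lambda_j.$$
So integrality and (1.1.1) pass from $(i,j)$ to $(i,j+n/2)$. This covers all pairs except those at distance $3$ in the 12-gon. There the weights are equal and $v_i\cdot v_j=0$, so $g_{ij}=6\lambda_i^2$.

Finally, each matrix $A=(a_{ij})$ is indecomposable, by Lemma 1.3.1 for $n\ge5$ and by inspection for $n\le4$. It determines its word: $a_{ij}a_{ji}=g_{ij}^2$ gives the angles and the adjacency, and the quotients $a_{ij}/a_{ji}=\lambda_j^2/\lambda_i^2$ of non-zero entries give the weights. Hence the $16+7+18+6+13=60$ matrices are distinct. This proves Theorem 1.2.1. ∎

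### 2.6. Symmetric matrices

Selecting the words with equal weights recovers [GN1, Theorem 1.3.1].

**Corollary 2.6.1.** *Exactly 16 of the matrices are symmetric. Four have compact polygons, namely* (1∧)⁴, (1∧)⁶, (1⊥)⁶ *and* (1∧1⊥)². *The other twelve are the matrices $A_{i,j}$ of* [GN1]:

| | $j=0$ | $j=I$ | $j=II$ | $j=III$ |
|---|---|---|---|---|
| $i=1$ | 1∧1∥1⊥ | 1∧1∧1∥ | (1∥)³ | 1⊥1∥1∥1⊥1∥ |
| $i=2$ | 1⊥1∥1∥ | (1⊥1∥)² | (1∥)⁴ | (1⊥1∥)⁴ |
| $i=3$ | 1∧1∥1∥ | (1∧1∥)² | (1∥)⁶ | (1∧1∥)⁶ |
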